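\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.05in]{geometry}
\usepackage{theorem}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbf{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\pf}{\noindent\emph{Proof:} }
\newcommand{\done}{\hfill$\Box$\medskip}

\begin{document}
\title{A short proof of scattering for the defocusing, $L^{2}$-critical, nonlinear Schr\"odinger equation when $d\geq 3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract:} We give a short proof of Dodson's theorem that the defocusing mass-critical nonlinear Schr\"odinger equation is globally well-posed and scattering in $L^{2}(\R^{d})$, $d\geq 3$. After the usual reduction to almost periodic solutions, we prove one estimate, linear in $|h|$, for the difference between a solution and its Galilean-corrected translate by $h$. It follows from the endpoint Strichartz estimate and local conservation of mass, and it excludes both blowup scenarios. No Littlewood--Paley decomposition, induction on frequency, bilinear estimate or fractional chain rule is needed after the reduction.

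\section{Introduction}

We study the initial value problem
\begin{equation}\label{nls}
iu_{t}+\Delta u=F(u):=|u|^{4/d}u,\qquad u(0)=u_{0}\in L^{2}(\R^{d}),\qquad d\geq 3.
\end{equation}
The equation is invariant under translations, under the scaling $\lambda^{d/2}u(\lambda^{2}t,\lambda x)$, and under the Galilean transformations $e^{ix\cdot\xi-it|\xi|^{2}}u(t,x-2t\xi)$. Each of these preserves the mass $\|u(t)\|_{2}^{2}$. The energy is
\[
E(u)=\frac12\int|\nabla u|^{2}\,dx+\frac{d}{2(d+2)}\int|u|^{2+4/d}\,dx .
\]

\begin{definition}
A solution on an interval $I$ is a function that lies in $C(J;L^{2})\cap L^{2+4/d}(J\times\R^{d})$ for each compact $J\subset I$ and satisfies \eqref{nls} in Duhamel form. A global solution scatters if $e^{-it\Delta}u(t)$ has limits in $L^{2}$ as $t\to+\infty$ and as $t\to-\infty$.
\end{definition}

\begin{theorem}[Local theory]\label{local}
Each $u_{0}\in L^{2}$ determines a unique maximal solution. Its lifespan $I$ is open and its mass is constant. In addition:
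\begin{enumerate}
\item If $u\in L^{2+4/d}(I\times\R^{d})$, then $I=\R$ and $u$ scatters.
\item If $J\subset I$ is a compact interval containing $0$, then the solutions with data near $u_{0}$ exist on $J$ and depend continuously on the data in $C(J;L^{2})\cap L^{2+4/d}(J\times\R^{d})$.
\item If $u(t)\in H^{1}$ at one time, then $u\in C(I;H^{1})$ and $E(u(t))$ is constant.
\end{enumerate}
\end{theorem}

\pf See \cite{CW} and \cite[Chapter 4]{Caz}. \done

Large radial data were treated by Tao, Visan and Zhang \cite{TVZ2}; see also \cite{KTV}, \cite{KVZ}. The following theorem, with no symmetry assumption, is due to Dodson \cite{D}. Our purpose is to prove it more simply.

\begin{theorem}\label{main}
Let $d\geq3$. For every $u_{0}\in L^{2}(\R^{d})$ the solution of \eqref{nls} is global and scatters. Moreover, there is a nondecreasing function $C_{d}:[0,\infty)\to[0,\infty)$ such that
\[
\|u\|_{L^{2+4/d}(\R\times\R^{d})}\leq C_{d}(\|u_{0}\|_{2}).
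\]
\end{theorem}

\noindent\textbf{Outline of the Proof.} Our starting point is the concentration compactness reduction. It predates \cite{D}, where it is also quoted without proof, and it does not depend on the sign of the nonlinearity.

\begin{theorem}[Reduction]\label{reduction}
If Theorem \ref{main} is false, then there are a solution $u\not\equiv0$ on $[0,\infty)$, a compact set $\mathcal Q\subset L^{2}(\R^{d})$, and parameters $0<N(t)\leq1$ and $x_{*}(t),\xi_{*}(t)\in\R^{d}$ such that
\begin{equation}\label{ap}
u(t,x)=N(t)^{d/2}e^{ix\cdot\xi_{*}(t)}Q_{t}\big(N(t)(x-x_{*}(t))\big),\qquad Q_{t}\in\mathcal Q,\quad t\geq0.
\end{equation}
\end{theorem}

\pf A nonzero solution of the form \eqref{ap} on its lifespan is constructed in \cite[Theorem 1.13]{TVZ1}. By \cite[\S5.4]{KV} (the argument comes from \cite[Theorem 1.16]{KTV}), it can be chosen so that either the lifespan is $\R$ and $N$ is bounded, or the lifespan is $(0,\infty)$ and $N(t)=t^{-1/2}$. Translate in time and rescale. \done

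Apart from Theorems \ref{local} and \ref{reduction}, we quote only the Strichartz estimates and the Sobolev and Gagliardo--Nirenberg inequalities. We must show that the solution in Theorem \ref{reduction} does not exist.

We cut $[0,\infty)$ into intervals $J_{k}$ on which the frequency scale is a constant $N_{k}$, and choose a piecewise affine frequency center $\xi(t)$. For a union $J$ of consecutive $J_{k}$, let $K(J)$ be the sum of the corresponding $N_{k}$. This is the discrete form of Dodson's quantity $\int_{J}N(t)^{3}dt$. We work with the differences
\[
v_{h}(t,x)=e^{-ih\cdot\xi(t)}u(t,x+h)-u(t,x).
\]
The main estimate, Theorem \ref{lts}, is
\begin{equation}\label{key}
\|v_{h}\|_{L_{t}^{\infty}L_{x}^{2}\cap L_{t}^{2}L_{x}^{2d/(d-2)}(J\times\R^{d})}\lesssim\min_{s\in J}\|v_{h}(s)\|_{2}+|h|K(J),\qquad |h|\leq1 .
\end{equation}
The equation for $v_{h}$ involves no other value of $h$, so \eqref{key} is proved by absorption, with no induction. If $\sum N_{k}=\infty$, we apply the interaction Morawetz identity to an average of the translates over $|h|\leq\eps$. The errors are either quadratic in $v_{h}$ or small by compactness. If $\sum N_{k}<\infty$, we divide \eqref{key} by $|h|$ and find at once that a Galilean transform of $u$ has zero energy.

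\medskip
\noindent\textbf{Relation to earlier work.} The division into two scenarios, and the plan of controlling Morawetz errors by a long-time endpoint Strichartz estimate, are Dodson's \cite{D}, \cite{Dbook}. He obtains his estimate by induction on frequency, using bilinear estimates and the fractional chain rule, with separate computations for $d=3$ and $d\geq4$. A second induction gives regularity above $H^{1}$. The recent work \cite{MMRZ} on the Hartree equation also uses induction on frequency. The interaction Morawetz identity comes from \cite{CKSTT1}, \cite{TVZ}, and its use for a truncated solution from \cite{CKSTT2}.

The closest work in method is by Liu \cite{Liu}, on the equation with an inverse-square potential. The idea of replacing frequency projections by increments, estimating them by local smoothing, and then averaging them appears there, for the \emph{time} increments $u(t+h)-u(t)$. That paper has no Galilean parameter, and it uses Theorem \ref{main} as an input. It also uses spectral decompositions and a dyadic family of nonlinear elliptic approximations. What we add is the use of Galilean-corrected spatial differences, the linear bound \eqref{key}, and the resulting short treatment of both scenarios.

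Lemma \ref{smoothing} is a form of Kato smoothing \cite{Kato}, \cite{CS}, proved with a one-directional weight as in \cite{PV}. Identity \eqref{cov} is modeled on the commutator identity of Constantin, E and Titi \cite{CET}. For the cubic equation on $\R^{2}$, Wang \cite{W} has recently given a different proof of scattering which avoids concentration compactness. Our argument does not avoid it, and so gives no explicit $C_{d}$.

\medskip
\noindent\textbf{Outline of the Paper:} \S2 contains the linear estimates and the construction of the $J_{k}$. The estimate \eqref{key} is proved in \S3. The two scenarios are excluded in \S4 and \S5.

\section{Linear estimates and almost periodic solutions}

Throughout, the Fourier transform is unitary, $L=i\partial_{t}+\Delta$, and
\[
r=\frac{2d}{d-2},\qquad r'=\frac{2d}{d+2},\qquad \|f\|_{S(J)}=\|f\|_{L_{t}^{\infty}L_{x}^{2}(J\times\R^{d})}+\|f\|_{L_{t}^{2}L_{x}^{r}(J\times\R^{d})}.
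\]

\begin{theorem}[Strichartz estimates]\label{str}
If $f\in C(J;L^{2})$, $s\in J$, and $Lf=G_{1}+G_{2}+G_{3}$ on $J\times\R^{d}$, then
\[
\|f\|_{S(J)}\lesssim_{d}\|f(s)\|_{2}+\|G_{1}\|_{L_{t}^{2}L_{x}^{r'}}+\|G_{2}\|_{L_{t}^{1}L_{x}^{2}}+\|G_{3}\|_{L_{t,x}^{2(d+2)/(d+4)}}.
\]
\end{theorem}

\pf See \cite{KT}. \done

In particular, the $S(J)$ norm of a solution is bounded in terms of its mass and its $L^{2+4/d}(J\times\R^{d})$ norm. Since $\frac1{r'}=\frac2d+\frac1r$, H\"older's inequality turns the pointwise bound
\begin{equation}\label{point}
|F(f)-F(g)|\lesssim(|f|^{4/d}+|g|^{4/d})|f-g|
\end{equation}
into
\begin{equation}\label{holder}
\|F(f)-F(g)\|_{r'}\lesssim(\|f\|_{2}+\|g\|_{2})^{4/d}\|f-g\|_{r}.
\end{equation}

\begin{lemma}[Local smoothing for differences]\label{smoothing}
Let $U$ solve \eqref{nls} on $[0,\sigma]$, with $\|U\|_{S([0,\sigma])}\leq A$. For $h\in\R^{d}$ let $f(t,x)=U(t,x+h)-U(t,x)$. Then
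\[
\int_{0}^{\sigma}\!\!\int\frac{|f(t,x)|^{2}}{1+|x|^{2}}\,dx\,dt\lesssim_{d,A,\sigma}|h|\,\|f\|_{S([0,\sigma])}.
\]
\end{lemma}

\pf We may assume $h\neq0$. Let $\nu=h/|h|$ and $g(t,x)=\int_{0}^{|h|}U(t,x+s\nu)\,ds$, so that $\nu\cdot\nabla g=f$. By Minkowski's inequality and \eqref{holder},
\begin{equation}\label{fg}
\|g\|_{S}+\|Lg\|_{L_{t}^{2}L_{x}^{r'}}\lesssim|h|,\qquad \|Lf\|_{L_{t}^{2}L_{x}^{r'}}\lesssim\|f\|_{S}.
\end{equation}
Let $\psi(x)=\arctan(\nu\cdot x)$. Substituting $f_{t}=i\Delta f-iLf$ and $g_{t}=i\Delta g-iLg$ and integrating by parts gives the polarized local conservation of mass,
\[
i\frac{d}{dt}\int\psi\bar fg\,dx=\int\Big[2\bar f\,\nabla\psi\cdot\nabla g+\bar fg\,\Delta\psi+\psi\big(\bar f\,Lg-g\,\overline{Lf}\big)\Big]dx .
\]
Since $\nabla\psi\cdot\nabla g=f/(1+(\nu\cdot x)^{2})$, it follows that
\[
2\int_{0}^{\sigma}\!\!\int\frac{|f|^{2}}{1+(\nu\cdot x)^{2}}=i\int\psi\bar fg\,dx\,\Big|_{t=0}^{t=\sigma}-\int_{0}^{\sigma}\!\!\int\Big[\bar fg\,\Delta\psi+\psi\big(\bar f\,Lg-g\,\overline{Lf}\big)\Big].
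\]
To justify this, convolve $f$ and $g$ in $x$ with the same mollifier, which preserves the relation $\nu\cdot\nabla g=f$, and pass to the limit in the last identity. Both $\psi$ and $\Delta\psi$ are bounded, so by \eqref{fg} the right side is $O(|h|\,\|f\|_{S})$. \done

\noindent\textbf{The intervals $J_{k}$.} For the rest of the paper $u$ is the solution in Theorem \ref{reduction}. Implicit constants may depend on $d$, $u$ and $\mathcal Q$. They do not depend on $k$, $J$, $h$ or $\eps$, and dependence on the parameter $\eta$ is always displayed.

By Theorem \ref{local} and compactness, there is $\sigma>0$ such that for every $Q\in\mathcal Q$ the solution $U_{Q}$ with data $Q$ exists on $[0,\sigma]$. Moreover $\|U_{Q}\|_{S([0,\sigma])}\lesssim1$, and the set
\[
\mathcal Q'=\{U_{Q}(\tau):Q\in\mathcal Q,\ 0\leq\tau\leq\sigma\}
\]
is compact in $L^{2}$. Starting from $t_{0}=0$, define
\[
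N_{k}=N(t_{k}),\qquad t_{k+1}=t_{k}+\sigma N_{k}^{-2},\qquad J_{k}=[t_{k},t_{k+1}],
\]
\[
\xi_{k}=\xi_{*}(t_{k}),\qquad x_{k}(t)=x_{*}(t_{k})+2(t-t_{k})\xi_{k},\qquad U_{k}=U_{Q_{t_{k}}}.
\]
Uniqueness and the symmetries of \eqref{nls} give, for $t\in J_{k}$,
\begin{equation}\label{chart}
u(t,x)=e^{ix\cdot\xi_{k}-i(t-t_{k})|\xi_{k}|^{2}}N_{k}^{d/2}\,U_{k}\big(N_{k}^{2}(t-t_{k}),N_{k}(x-x_{k}(t))\big).
\end{equation}
This change of variables preserves the $S$ norm, so $\|u\|_{S(J_{k})}\lesssim1$.

\begin{lemma}\label{compact}
For each $\eta>0$ there is $R=R(\eta)\geq1$ such that, for all $k$ and all $t\in J_{k}$,
\begin{gather}
|u(t)|\leq RN_{k}^{d/2}\,\mathbf 1_{B(x_{k}(t),R/N_{k})}+b(t),\qquad b(t)\geq0,\quad\|b(t)\|_{2}\leq\eta,\label{space}\\
\|\hat u(t)\|_{L^{2}(|\zeta-\xi_{k}|>RN_{k})}\leq\eta.\label{freq}
\end{gather}
In addition, $|\xi_{k+1}-\xi_{k}|\lesssim N_{k}$.
\end{lemma}

\pf The quantities $\|(|Q|-R\mathbf 1_{B(0,R)})_{+}\|_{2}$ and $\|\hat Q\|_{L^{2}(|\zeta|>R)}$ are $1$-Lipschitz in $Q\in L^{2}$ and tend to zero as $R\to\infty$. Hence they do so uniformly on $\mathcal Q'$, and \eqref{chart} gives \eqref{space} and \eqref{freq}.

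Now take $\eta=\|u_{0}\|_{2}/4$ and $t=t_{k+1}\in J_{k}\cap J_{k+1}$. Each of the balls $B(\xi_{k},RN_{k})$ and $B(\xi_{k+1},RN_{k+1})$ carries more than half of $\int|\hat u(t)|^{2}$. They therefore meet, and $|\xi_{k+1}-\xi_{k}|\leq R(N_{k}+N_{k+1})$.

It remains to check that $N_{k+1}\lesssim N_{k}$. By \eqref{freq} on $J_{k}$ and Cauchy--Schwarz, $u(t)=f_{1}+f_{2}$ with $\|f_{1}\|_{\infty}\lesssim N_{k}^{d/2}$ and $\|f_{2}\|_{2}\leq\eta$. By \eqref{space} on $J_{k+1}$, $\|u(t)\|_{L^{2}(B)}\geq3\eta$ for a ball $B$ of radius $R/N_{k+1}$. Thus $2\eta\leq\|f_{1}\|_{L^{2}(B)}\lesssim(N_{k}/N_{k+1})^{d/2}$. \done

Let $\xi(t)$ be affine on each $J_{k}$, with $\xi(t_{k})=\xi_{k}$. Then
\begin{equation}\label{xi}
\sup_{t\in J_{k}}|\xi(t)-\xi_{k}|=\int_{J_{k}}|\xi'(t)|\,dt\lesssim N_{k}.
\end{equation}
A \emph{block} is an interval $J=[t_{m},t_{n}]$ with $m<n$, and we write $K(J)=\sum_{k=m}^{n-1}N_{k}$.

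\section{A long-time Strichartz estimate for differences}

Define
\[
u^{h}(t,x)=e^{-ih\cdot\xi(t)}u(t,x+h),\qquad v_{h}=u^{h}-u .
\]
Because $F(e^{i\theta}z)=e^{i\theta}F(z)$,
\begin{equation}\label{uh}
Lu^{h}=F(u^{h})+(h\cdot\xi'(t))\,u^{h}.
\end{equation}
The Fourier transform of $v_{h}(t)$ is $(e^{ih\cdot(\zeta-\xi(t))}-1)\hat u(t,\zeta)$. By \eqref{freq} and \eqref{xi}, for $t\in J_{k}$ and every $\eta>0$ we have $\|v_{h}(t)\|_{2}\leq2\eta+CR(\eta)|h|N_{k}$. Taking the infimum over $\eta$, we obtain a nondecreasing function $\omega$ such that
\begin{equation}\label{omega}
\|v_{h}(t)\|_{2}\leq\omega(|h|N_{k})\quad\text{for }t\in J_{k},\qquad\lim_{\lambda\searrow0}\omega(\lambda)=0 .
\end{equation}

\begin{theorem}\label{lts}
For every block $J$, every $s\in J$ and every $|h|\leq1$,
\[
\|v_{h}\|_{S(J)}\lesssim\|v_{h}(s)\|_{2}+|h|K(J).
\]
\end{theorem}

\pf Let $K=K(J)$ and $X=\|v_{h}\|_{S(J)}$. Since $J$ is a finite union of the $J_{k}$, $X$ is finite. By \eqref{uh}, \eqref{xi} and Theorem \ref{str},
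\begin{equation}\label{step1}
X\lesssim\|v_{h}(s)\|_{2}+|h|K+\|F(u^{h})-F(u)\|_{L_{t}^{2}L_{x}^{r'}(J\times\R^{d})}.
\end{equation}

Let $\eta>0$, $R=R(\eta)$ and $B_{k}(t)=B(x_{k}(t),2R/N_{k})$. Since $|h|\leq1\leq R/N_{k}$, \eqref{space} shows that for $t\in J_{k}$
\[
|u(t,x)|+|u^{h}(t,x)|\leq2RN_{k}^{d/2}\,\mathbf 1_{B_{k}(t)}(x)+b(t,x)+b(t,x+h).
\]
Insert this in \eqref{point}. For the first term use H\"older's inequality with $\frac1{r'}=\frac1d+\frac12$ and $|B_{k}(t)|^{1/d}\sim R/N_{k}$. For the other two use $\frac1{r'}=\frac2d+\frac1r$. The result is
\begin{equation}\label{step2}
\|F(u^{h}(t))-F(u(t))\|_{r'}\leq C_{\eta}N_{k}\|v_{h}(t)\|_{L^{2}(B_{k}(t))}+C\eta^{4/d}\|v_{h}(t)\|_{r}.
\end{equation}

To estimate the localized term, freeze the frequency center on $J_{k}$ and set
\[
\tilde v(t,x)=e^{-ih\cdot\xi_{k}}u(t,x+h)-u(t,x).
\]
Under the change of variables \eqref{chart}, $\tilde v$ corresponds to $U_{k}(\tau,y+N_{k}h)-U_{k}(\tau,y)$, and $B_{k}(t)$ to the ball $B(0,2R)$. Lemma \ref{smoothing} therefore gives
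\[
N_{k}^{2}\int_{J_{k}}\|\tilde v(t)\|_{L^{2}(B_{k}(t))}^{2}\,dt\lesssim_{\eta}|h|N_{k}\|\tilde v\|_{S(J_{k})}.
\]
By \eqref{xi} and $\|u\|_{S(J_{k})}\lesssim1$, we have $\|v_{h}-\tilde v\|_{S(J_{k})}\lesssim|h|N_{k}$. As $N_{k}^{2}|J_{k}|=\sigma$, it follows that for $J_{k}\subset J$
\[
N_{k}^{2}\int_{J_{k}}\|v_{h}(t)\|_{L^{2}(B_{k}(t))}^{2}\,dt\lesssim_{\eta}|h|N_{k}\,(X+|h|N_{k}).
\]
The sum of the right sides over $k$ is at most $|h|K(X+|h|K)$. Combining this with \eqref{step1} and \eqref{step2},
\[
X\leq C\|v_{h}(s)\|_{2}+C\eta^{4/d}X+C_{\eta}(|h|KX)^{1/2}+C_{\eta}|h|K .
\]
Fix $\eta$ so that $C\eta^{4/d}\leq\frac14$. Since $C_{\eta}(|h|KX)^{1/2}\leq\frac14X+C_{\eta}^{2}|h|K$, both terms containing $X$ can be absorbed on the left. \done

\noindent\textbf{Remark:} The sign of the nonlinearity has not been used so far.

\section{The case $\sum_{k}N_{k}=\infty$}

\begin{theorem}\label{mor}
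There is $\eps_{0}\in(0,1]$ with the following property. If $0<\eps\leq\eps_{0}$ and $J$ is a block for which $K=K(J)$ satisfies $\eps K\leq1$, then
\begin{equation}\label{morineq}
\eps K\lesssim\omega(\eps)+(\eps K)^{2}.
\end{equation}
\end{theorem}

This excludes the case $\sum N_{k}=\infty$. Indeed, fix $0<\theta<1$, take $J=[0,t_{n}]$ and $\eps=\theta/K(J)$, and let $n\to\infty$. Then $\eps\to0$, so \eqref{morineq} gives $\theta\leq C\theta^{2}$ with $C$ independent of $\theta$. This is false for small $\theta$.

\medskip
We turn to the proof of Theorem \ref{mor}. All spacetime norms below are over $J\times\R^{d}$. Let $\delta=\omega(\eps)+\eps K$, and note that $\delta\lesssim1$. By \eqref{omega}, $N_{k}\leq1$ and Theorem \ref{lts},
\begin{equation}\label{small}
\|v_{h}\|_{L_{t}^{\infty}L_{x}^{2}}\leq\omega(\eps),\qquad\|v_{h}\|_{L_{t}^{2}L_{x}^{r}}\lesssim\delta\qquad\text{for }|h|\leq\eps .
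\end{equation}
Fix a nonnegative $\phi\in C_{0}^{\infty}(B(0,1))$ with integral one, let $\phi_{\eps}(h)=\eps^{-d}\phi(h/\eps)$, and define
\[
w=\int\phi_{\eps}(h)\,u^{h}\,dh,\qquad D=\nabla-i\xi(t).
\]
Then $\|w(t)\|_{2}\leq\|u_{0}\|_{2}$. By \eqref{uh}, $Lw=F(w)+G$, where $G=G_{1}+G_{2}$ and
\[
G_{1}=\int\phi_{\eps}(h)\big(F(u^{h})-F(w)\big)\,dh,\qquad G_{2}=\int\phi_{\eps}(h)\,(h\cdot\xi')\,u^{h}\,dh .
\]

\begin{lemma}\label{errors}
We have $\|w-u\|_{L_{t}^{\infty}L_{x}^{2}}\leq\omega(\eps)$, and
\begin{gather}
\|Dw\|_{L_{t}^{\infty}L_{x}^{2}}\lesssim\omega(\eps)/\eps,\qquad\|Dw\|_{L_{t}^{2}L_{x}^{r}}\lesssim\delta/\eps,\label{Dw}\\
\|G_{1}\|_{L_{t}^{2}L_{x}^{r'}}\lesssim\delta,\qquad\|G_{2}\|_{L_{t}^{1}L_{x}^{2}}+\|\im(\bar wG)\|_{L_{t,x}^{1}}\lesssim1 .\label{G}
\end{gather}
\end{lemma}

\pf Differentiating $w(x)=\int\phi_{\eps}(y-x)e^{-i(y-x)\cdot\xi}u(y)\,dy$ and using $\int\nabla\phi_{\eps}=0$, we find
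\[
w-u=\int\phi_{\eps}(h)\,v_{h}\,dh,\qquad Dw=-\int\nabla\phi_{\eps}(h)\,v_{h}\,dh .
\]
So the first bound and \eqref{Dw} follow from \eqref{small}. Writing $u^{h}-w=v_{h}-(w-u)$ and using \eqref{holder}, we also get
\begin{equation}\label{uhw}
\|u^{h}-w\|_{L_{t}^{2}L_{x}^{r}}+\|F(u^{h})-F(w)\|_{L_{t}^{2}L_{x}^{r'}}\lesssim\delta\qquad\text{for }|h|\leq\eps .
\end{equation}
This bounds $G_{1}$. By \eqref{xi}, $\|G_{2}\|_{L_{t}^{1}L_{x}^{2}}\lesssim\eps K\leq1$, which also bounds $\bar wG_{2}$ in $L_{t,x}^{1}$. Finally, $\bar zF(z)$ is real and $\int\phi_{\eps}(h)(u^{h}-w)\,dh=0$. Expanding the product on the right therefore shows that
\begin{equation}\label{cov}
\im(\bar wG_{1})=-\int\phi_{\eps}(h)\,\im\Big[\overline{(u^{h}-w)}\,\big(F(u^{h})-F(w)\big)\Big]\,dh .
\end{equation}
By \eqref{uhw} and H\"older's inequality, $\|\im(\bar wG_{1})\|_{L_{t,x}^{1}}\lesssim\delta^{2}\lesssim1$. \done

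\noindent\emph{Proof of Theorem \ref{mor}:} The function $w(t)$ is the convolution of $u(t)$ with a $C_{0}^{\infty}$ kernel that is Lipschitz in $t$, and $F(u)\in L_{t}^{2}L_{x}^{r'}$. Hence $w\in C(J;H^{\ell})$ and $w_{t}\in L^{2}(J;H^{\ell})$ for every $\ell$, which justifies the computations below. Repeated indices $j,l$ are summed. Let
\[
\rho=|w|^{2},\qquad p=\im(\bar w\nabla w),\qquad\gamma=\im(\bar wG).
\]
The equation $Lw=F(w)+G$ gives
\begin{align*}
\partial_{t}\rho&=-2\partial_{l}p_{l}+2\gamma,\\
\partial_{t}p_{j}&=\tfrac12\partial_{j}\Delta\rho-2\partial_{l}\re(\partial_{j}\bar w\,\partial_{l}w)-\tfrac{2}{d+2}\partial_{j}|w|^{2+4/d}+2\re(\bar G\,\partial_{j}w)-\partial_{j}\re(\bar wG).
\end{align*}
Let $a(x)=|x|$, $a_{j}=\partial_{j}a$ and $a_{jl}=\partial_{j}\partial_{l}a$, so that $\Delta a=(d-1)/|x|$. The interaction Morawetz action is
\[
M(t)=\iint a_{j}(x-y)\,p_{j}(x)\rho(y)\,dx\,dy .
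\]
Integration by parts yields $M'=I_{1}+I_{2}+I_{3}+\mathcal E$, where
\begin{align*}
I_{1}&=\frac{d-1}{2}\iint\frac{\nabla\rho(x)\cdot\nabla\rho(y)}{|x-y|}\,dx\,dy,\\
I_{2}&=2\iint a_{jl}(x-y)\big[\re(\partial_{j}\bar w\,\partial_{l}w)(x)\rho(y)-p_{j}(x)p_{l}(y)\big]\,dx\,dy,\\
I_{3}&=\frac{2(d-1)}{d+2}\iint\frac{|w(x)|^{2+4/d}\rho(y)}{|x-y|}\,dx\,dy,\\
\mathcal E&=\iint\Big[2a_{j}(x-y)\re(\bar G\,\partial_{j}w)(x)+\frac{d-1}{|x-y|}\re(\bar wG)(x)\Big]\rho(y)\,dx\,dy\\
&\qquad+2\iint a_{j}(x-y)\,p_{j}(x)\gamma(y)\,dx\,dy .
\end{align*}

\noindent\textbf{The main terms.} We have $I_{1}\geq0$, because $|x|^{-1}$ has a positive Fourier transform. For any $\nu\in\R^{d}$,
\[
(\nu\cdot p(x))(\nu\cdot p(y))\leq\tfrac12|\nu\cdot\nabla w(x)|^{2}\rho(y)+\tfrac12|\nu\cdot\nabla w(y)|^{2}\rho(x).
\]
The matrix $a_{jl}(x-y)$ is positive semidefinite and even in $x-y$. Diagonalizing it and symmetrizing in $x$ and $y$, we conclude that $I_{2}\geq0$.

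Take $\eta=\|u_{0}\|_{2}/4$ in Lemma \ref{compact}, and choose $\eps_{0}\leq1$ with $\omega(\eps_{0})\leq\eta$. For $t\in J_{k}\subset J$, the ball $B=B(x_{k}(t),R/N_{k})$ satisfies $\|w(t)\|_{L^{2}(B)}\geq2\eta$, by \eqref{space} and Lemma \ref{errors}. H\"older's inequality gives $\int_{B}|w|^{2+4/d}\gtrsim|B|^{-2/d}\gtrsim N_{k}^{2}$, and $|x-y|^{-1}\gtrsim N_{k}$ on $B\times B$. Hence $I_{3}(t)\gtrsim N_{k}^{3}$, and
\begin{equation}\label{lower}
\int_{J}(I_{1}+I_{2}+I_{3})\,dt\gtrsim K .
\end{equation}

\noindent\textbf{The boundary and error terms.} Observe that
\[
p_{j}=\im(\bar wD_{j}w)+\xi_{j}\rho,\qquad\re(\bar G\,\partial_{j}w)=\re(\bar GD_{j}w)+\xi_{j}\gamma .
\]
The terms containing $\xi_{j}$ contribute
\[
\xi_{j}\iint a_{j}(x-y)\rho(x)\rho(y)\quad\text{to }M,\qquad 2\xi_{j}\iint a_{j}(x-y)\big[\gamma(x)\rho(y)+\rho(x)\gamma(y)\big]\quad\text{to }\mathcal E .
\]
Both vanish, since $a_{j}$ is odd. Put $V(t)=\sup_{x}\int|x-y|^{-1}\rho(t,y)\,dy$. As $|\nabla a|\leq1$ and $\|w\|_{2}\lesssim1$,
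\begin{equation}\label{ME}
|M|\lesssim\|Dw\|_{2},\qquad|\mathcal E|\lesssim\int|G|\,\big(|Dw|+V|w|\big)\,dx+\|Dw\|_{2}\|\gamma\|_{1}.
\end{equation}
Split the integral defining $V$ at $|x-y|=\lambda$. H\"older's inequality gives $V\lesssim\lambda\|w\|_{r}^{2}+\lambda^{-1}\|w\|_{2}^{2}$ for every $\lambda>0$, so $V\lesssim\|w\|_{2}\|w\|_{r}$. The Sobolev and Gagliardo--Nirenberg inequalities, applied to $e^{-ix\cdot\xi(t)}w$, read
\[
\|w\|_{r}\lesssim\|Dw\|_{2},\qquad\|w\|_{r}^{2}\lesssim\|w\|_{2}\|Dw\|_{r}.
\]
Consequently $V\|w\|_{2}\lesssim\|Dw\|_{2}$ and $V\|w\|_{r}\lesssim\|Dw\|_{r}$. Now \eqref{ME} and Lemma \ref{errors} give
\begin{align*}
\sup_{J}|M|+\int_{J}|\mathcal E|\,dt&\lesssim\|G_{1}\|_{L_{t}^{2}L_{x}^{r'}}\|Dw\|_{L_{t}^{2}L_{x}^{r}}+\big(1+\|G_{2}\|_{L_{t}^{1}L_{x}^{2}}+\|\gamma\|_{L_{t,x}^{1}}\big)\|Dw\|_{L_{t}^{\infty}L_{x}^{2}}\\
&\lesssim\frac{\delta^{2}+\omega(\eps)}{\eps}.
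\end{align*}
Integrating $M'$ over $J$ and using \eqref{lower}, we obtain $\eps K\lesssim\delta^{2}+\omega(\eps)\lesssim\omega(\eps)+(\eps K)^{2}$. \done

\section{The case $\sum_{k}N_{k}<\infty$}

\begin{theorem}\label{cascade}
The solution $u$ cannot satisfy $\sum_{k}N_{k}<\infty$.
\end{theorem}

\pf Suppose that it does. Then $N_{m}\to0$ and $K_{m}:=\sum_{k\geq m}N_{k}\to0$. Apply Theorem \ref{lts} on $[t_{m},t_{n}]$ with $s=t_{n}$. By \eqref{omega},
\[
\|v_{h}(t_{m})\|_{2}\lesssim\omega(|h|N_{n})+|h|K_{m}\qquad\text{for }|h|\leq1 .
\]
Letting $n\to\infty$ removes the first term. For $f_{m}=e^{-ix\cdot\xi_{m}}u(t_{m})$, what remains is
\[
\|f_{m}(\cdot+h)-f_{m}\|_{2}\lesssim|h|K_{m}\qquad\text{for }|h|\leq1 .
\]
Hence $f_{m}\in H^{1}$, and $\|(\nabla-i\xi_{m})u(t_{m})\|_{2}=\|\nabla f_{m}\|_{2}\lesssim K_{m}$.

By Lemma \ref{compact}, $\xi_{m}$ converges to some $\xi_{\infty}$. The Galilean transform
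\[
\tilde u(t,x)=e^{-ix\cdot\xi_{\infty}-it|\xi_{\infty}|^{2}}u(t,x+2t\xi_{\infty})
\]
is then an $H^{1}$ solution of \eqref{nls} with
\[
\|\nabla\tilde u(t_{m})\|_{2}\lesssim K_{m}+|\xi_{m}-\xi_{\infty}|\longrightarrow0 .
\]
The Gagliardo--Nirenberg inequality $\int|f|^{2+4/d}\lesssim\|f\|_{2}^{4/d}\|\nabla f\|_{2}^{2}$ shows that $E(\tilde u(t_{m}))\to0$. The energy is conserved, so it is zero. Therefore $u\equiv0$, a contradiction. \done

Sections 4 and 5 together show that the solution described in Theorem \ref{reduction} does not exist. This proves Theorem \ref{main}. \done

\end{document}
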